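\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P^2}\newcommand{\E}{\mathcal E}
\newcommand{\bA}{\mathbf A}\newcommand{\bD}{\mathbf D}\newcommand{\bE}{\mathbf E}
\newcommand{\lat}[1]{\langle#1\rangle}
\DeclareMathOperator{\discr}{discr}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\var}{var}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\Hom}{Hom}

\title{On topological isotopies of singular plane sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
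Degtyarev proved that plane sextics with simple singularities are equisingular deformation equivalent if and only if they are related by a diffeomorphism of the plane holomorphic near the singular points. For irreducible sextics with abelian fundamental group, we determine exactly when a homeomorphism is enough. If the Dynkin graph of the singularities contains $\bD_6\oplus2\bA_5$ or $\bE_6\oplus2\bA_5\oplus\bA_1$, topological isotopy implies deformation equivalence. Otherwise, the curve is topologically isotopic to its complex conjugate. This gives 25 pairs of sextics that are topologically but not smoothly isotopic, among them Degtyarev's candidate $\bA_{18}\oplus\bA_1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and principal results}
A reduced sextic $C\subset\PP$ is \emph{simple} if its singular points are of types $\bA$, $\bD$, $\bE$. Its set of singularities $\Sigma$ is regarded as a Dynkin graph with $\mu$ vertices. An equisingular deformation is called a \emph{rigid isotopy}.

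By the main theorem of Degtyarev~\cite{D}, simple sextics $C_1$, $C_2$ are rigidly isotopic if and only if there is a diffeomorphism $(\PP,C_1)\to(\PP,C_2)$ which is \emph{regular}, i.e., holomorphic near the singular points. A rigid isotopy class is encoded by the homological type of the covering $K3$-surface and an orientation of its positive definite $2$-subspaces. Reversing this orientation replaces $C$ with the conjugate curve $\bar C$. Smoothness is used in~\cite{D} to control the orientation, via Donaldson's theorem, and it is suggested there that curves differing only by the orientation may be homeomorphic without being diffeomorphic. We show that this is so for some such curves and not for others.

Call a homeomorphism $(\PP,C_1)\to(\PP,C_2)$ \emph{oriented} if it respects the complex orientations of the curves. It is then isotopic to the identity of $\PP$, see~\cite{Pe,Qu}, so we say that $C_1$ and $C_2$ are \emph{topologically isotopic}.

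A simple sextic is \emph{abelian} if $\pi_1(\PP\smallsetminus C)=\Z/6$. The large majority of the irreducible ones are abelian, see~\cite{AD}. A simple sextic, possibly reducible, is \emph{tight} if it has a (possibly trivial) perturbation to an abelian sextic with the set of singularities
\[
\bD_6\oplus2\bA_5\qquad\text{or}\qquad\bE_6\oplus2\bA_5\oplus\bA_1 .
\]
An abelian sextic is tight if and only if one of these two graphs is an induced subgraph of $\Sigma$. Indeed, induced subgraphs are realized by perturbations, and perturbations of abelian sextics are abelian.

\begin{theorem}\label{main}
Let $C_1$ and $C_2$ be simple sextics.
\begin{enumerate}
\item If $C_1$ is tight, then $C_2$ is topologically isotopic to $C_1$ if and only if it is rigidly isotopic to $C_1$.
\item If $C_1$ is abelian and not tight, then $C_2$ is topologically isotopic to $C_1$ if and only if it is rigidly isotopic to $C_1$ or to $\bar C_1$. The oriented homeomorphism can be chosen regular.
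\end{enumerate}
\end{theorem}

The two parts are proved in Sections~\ref{s.proof1} and~\ref{s.proof2}. To compare with smooth isotopy we also need the following complement, anticipated in \cite[\S5.5]{D} and proved in Section~\ref{s.smooth}.

\begin{theorem}\label{smooth}
Simple sextics related by an oriented diffeomorphism, regular or not, are rigidly isotopic.
\end{theorem}

The classification of Akyol and Degtyarev~\cite{AD} contains 62 pairs of distinct complex conjugate rigid isotopy classes of irreducible simple sextics. Of these, 44 are known to be abelian; see Section~\ref{s.list}.

\begin{corollary}\label{cor}
In 19 of these 44 pairs the curves are not topologically isotopic. In the other 25, including the pair with $\Sigma=\bA_{18}\oplus\bA_1$, they are topologically but not smoothly isotopic.
\end{corollary}

Six is the lowest degree in which the latter can happen, since in lower degrees the combinatorial data determine the rigid isotopy class~\cite{D5}. Our results give the topological isotopy classes of all irreducible simple sextics outside the remaining 18 pairs, which all have $\mu=19$. Those pairs are not settled here; see Section~\ref{s.remarks}.

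The earlier topological invariants most relevant to us come from the double covering, see Shimada~\cite{S1,S2} and Degtyarev~\cite{D2}. They do not separate $C$ from $\bar C$. Conjugate curves are always homeomorphic via the conjugation, which is not oriented; this is the sense in which they form the anti-Zariski pairs of Ren and Shustin~\cite{RS}. Non-isotopic conjugate curves of large degree were found by Kharlamov and Kulikov~\cite{KK}.

We use the coverings of degrees 2, 3 and 6 together with the congruences between their intersection forms. The passage from isometries to homeomorphisms follows the pattern of Boyer~\cite{Bo}, Hambleton--Kreck~\cite{HK}, Kim--Ruberman~\cite{KR} and Conway--Powell~\cite{CP}.

\subsection{Contents of the paper}
In \S2 we collect the arithmetic of Hermitian lattices. In \S3 such lattices are attached to sextics, and their isometries to homeomorphisms. The two obstructions responsible for tightness are found in \S4. In \S5 we give a sufficient arithmetic condition for $C$ to be topologically isotopic to $\bar C$, and in \S6 this condition is verified.

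\section{Hermitian lattices}

\subsection{Notation}
Let $\E=\Z[\omega]$, where $\omega=e^{2\pi i/3}$, and let $\theta=1+2\omega=\sqrt{-3}$. Then $\E/\theta=\F_3$, $\E/2=\F_4$, and the six units map bijectively onto $(\E/2\theta)^\times$.

A \emph{lattice of level} $\epsilon\in\{1,\theta\}$ is a free $\E$-module $H$ of finite rank with a Hermitian form $(x,y)\in\epsilon^{-1}\E$. We write $x^2=(x,x)$ and $\hat H=H/\ker H$. If $H$ is nondegenerate, put $H^*=\{x\in H\otimes\Q\mid(x,H)\subset\epsilon^{-1}\E\}$ and $\discr H=H^*/H$; the lattice is \emph{unimodular} if $\discr H=0$. At level $\theta$, the form $2\operatorname{Re}(x,y)$ makes $H$ an even integral lattice with the same dual. An \emph{anti-isometry} is an antilinear bijection $c$ with $(cx,cy)=(y,x)$. The words `at $p$' refer to $H\otimes\Z_p$.

Let $S\subset H$ be primitive, $T=S^\perp$, and $R=S\cap T$. If $H$ is unimodular at $p$, so is the extension $R^\perp/R$ of $\hat S\oplus\hat T$. As in~\cite{N}, this gives a natural isomorphism $\discr\hat S\cong\discr\hat T$ at $p$, changing the sign of the forms.

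\subsection{Definite lattices of small rank}

\begin{lemma}\label{definite}
\textup{(1)} A definite unimodular lattice of level $1$ and rank $r\le3$ is $r\lat{\pm1}$.

\textup{(2)} A negative definite lattice of level $1$ and rank $2$ with discriminant $\E/4$ is $\lat{-1}\oplus\lat{-4}$.

\textup{(3)} If $H$ has level $\theta$, rank $r$, and discriminant $\F_3^r$ at $3$, then $H$ is also a lattice of level $1$, and as such it is unimodular at $3$.
\end{lemma}

\begin{proof}
(1) The even form $\pm2\operatorname{Re}(x,y)$ has rank $2r\le6$ and determinant $3^r$. Hermite's constants in these dimensions are less than $2$, so its minimum is less than $4$. Split off a vector of square $\pm1$ and use induction.

(2) In a reduced basis the negated form has diagonal entries $a\le c$ and off-diagonal entry $b$, with $|b|^2\le a^2/3$ and $ac-|b|^2=4$. Hence $a\le2$. If $a=2$, then $b=0$, $c=2$, and the discriminant is not cyclic.

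(3) One has $H^*=\theta^{-1}H$ at $3$.
\end{proof}

\subsection{Extensions of anti-isometries}

\begin{lemma}\label{local}
Let $H$ be a unimodular lattice over $\E\otimes\Z_p$ and $S$ a free direct summand. Any anti-isometry $\psi$ of $S$ extends to $H$. Moreover, let $\mathfrak p=p=2$, or let $p=3$, $\mathfrak p=\theta$ and the level be $1$. Then any anti-isometry of $H/\mathfrak p$ extending $\psi$ is the reduction of such an extension.
\end{lemma}

\begin{proof}
The lattice $H$ is diagonalizable or (for $p=3$ and level $\theta$) hyperbolic, so it has an anti-isometry. By Witt's theorem~\cite{F}, an isometry between direct summands of $H$ extends to $H$. (Hermitian and quadratic forms are equivalent here, as $-\omega$ has trace $1$.) This proves the first statement.

For the second, it suffices to lift an isometry of $H/\mathfrak p$ identical on $S$. Take a linear lift $g$ identical on $S$, and suppose that $\delta(x,y)=(gx,gy)-(x,y)$ is divisible by $\mathfrak p^n$. Write $H=S\oplus S'$ and let $\beta$ be $0$ on $S\times H$, $\delta$ on $S'\times S$, and $-\omega\delta$ on $S'\times S'$. Then $\delta=\beta+\beta^*$. Define $b$ by $(bx,gy)=\beta(x,y)$. The map $g-b$ is identical on $S$, and its defect is divisible by $\mathfrak p^{2n}$. Pass to the limit.
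\end{proof}

Let $U^{(p)}$ be the group of $u\in\E\otimes\Z_p$ with $u\bar u=1$ and $u\equiv1\bmod2\theta$.

\begin{lemma}\label{global}
Let $S$ be a primitive sublattice of a nondegenerate lattice $H$, and let $T=S^\perp$. Assume that $\hat T$ is indefinite or has rank at most $1$. Let $\psi$ be an anti-isometry of $S$ with an extension $c^{(p)}$ to $H\otimes\Z_p$ for each $p$. Let $G^{(p)}$ be an open subgroup of the group of isometries of $H\otimes\Z_p$ identical on $S$, equal to the whole group for almost all $p$. If $\hat T=0$, or if $\det G^{(p)}\supset U^{(p)}$ for all $p$, then $\psi$ extends to an anti-isometry $c$ of $H$ with $c\in c^{(p)}G^{(p)}$ for all $p$.
\end{lemma}

\begin{proof}
Let $G$ be the algebraic group of isometries of $H\otimes\Q$ identical on $S$. The kernel $G^1$ of $\det$ is an extension of $SU(\hat T)$ by a unipotent group. By strong approximation \cite[Chapter~7]{PR}, $G^1(\Q)$ is dense in the group $G^1(\mathbb A_f)$ of finite adelic points.

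By Witt's theorem, $\psi$ has a rational extension $c_0$. Put $x=(c_0^{-1}c^{(p)})_p\in G(\mathbb A_f)$. It is enough to show that $x\in G(\Q)\prod G^{(p)}$, and density gives this if $\det x=1$. That is always the case if $\hat T=0$. In general, $\det x$ is the product of a norm one element of $\Q(\omega)$ and an element of $\prod U^{(p)}$. Indeed, the valuations at split primes $\varpi$ are corrected by the elements $\varpi/\bar\varpi$, and then the residue modulo $2\theta$ is corrected by a unit. If $\hat T\ne0$, the two factors are determinants of elements of $G(\Q)$ and $\prod G^{(p)}$, and we are reduced to $\det x=1$.
\end{proof}

Determinants will be supplied by the quasi-reflections
\begin{equation}\label{refl}
x\mapsto x+(u-1)\frac{(x,v)}{v^2}\,v,\qquad u\in U^{(p)},
\end{equation}
where $v\in T\otimes\Z_p$ and $(H,v)\subset\E\otimes\Z_p$. This map has determinant $u$. If $v^2$ is a unit, it is integral and identical modulo $2\theta$. If $p=2$ and $v^2\equiv2\bmod4$, it is still integral, and modulo $2$ it is either the identity or $x\mapsto x+(x,v)v$. Note that at $p\ne3$ the ideal generated by all values of a form is generated by the squares.

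\section{The cyclic coverings}

\subsection{Nonsingular sextics}
Let $F$ be a nonsingular sextic and $E$ the complement of its open tubular neighborhood. The group $\pi=\pi_1(E)=\Z/6$ is generated by the positive meridian $t$. Put $\Lambda=\Z[\pi]$, $\bar t=t^{-1}$, and $\Nm=1+t+\dots+t^5$. A tilde denotes the universal covering.

The manifold $\tilde E$ is the Milnor fiber of the cone over $F$, and $\partial\tilde E\to F$ is a circle bundle with Euler number $\pm6$. Let
\[
L=H_2(\tilde E,\partial\tilde E),\qquad j\colon H_2(\tilde E)\to L .
\]
The variation operator~\cite{AGV}, multiplied by a unit of $\Lambda$ if necessary, is a $\Lambda$-isomorphism $\var\colon L\to H_2(\tilde E)$ with $j\circ\var=t-1$. Hence $L/(t-1)L=H_1(\partial\tilde E)$. This group is an extension of $H_1(F)$ by the group $\Z/6$ generated by the class $\phi$ of a fiber.

By Poincar\'e duality, the sesquilinear form
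\[
\lambda(x,y)=\sum_{k}(x\cdot t^k\var y)\,t^k\in\Lambda
\]
on $L$ is perfect. At $t=1$ it is, up to sign, the intersection form of $F$, because $\Nm\var y$ is the union of the fibers over $\partial y$. Let $L_2$, $L_3$, $L_6$ be obtained from $L$ by setting $t=-1$, $\omega$, $-\omega$, respectively. On each of them put
\[
(x,y)=\lambda(x,y)/(\bar t-1).
\]
This is the equivariant intersection of $x$ and $j^{-1}y$, so it is Hermitian.

\begin{proposition}\label{L}
\textup{(1)} The group $L_2$ with the form $2(x,y)$ is the orthogonal complement $h^\perp$ of the polarization in the homology of the double plane branched at $F$.

\textup{(2)} $L_6$ is a unimodular lattice of level $1$ and signature $(6,15)$.

\textup{(3)} $L_3$ is a lattice of level $\theta$ and signature $(3,18)$. One has $\discr L_3=\F_3$, generated by $w/\theta$, where $w$ is any lift of $\phi\in L_3/\theta$; furthermore, $w^2\equiv1\bmod3$.

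\textup{(4)} The identifications $L_3/2=L_6/2$ and $L_2/3=L_6/\theta$ respect the forms. The module $L$ is the set of quadruples in $H_1(F)\oplus L_2\oplus L_3\oplus L_6$ whose components agree in these two groups and in $H_1(F;\F_2)$ and $H_1(F;\F_3)$, the latter being regarded as quotients of $L_2$ and $L_3$, respectively.
\end{proposition}

\begin{proof}
The affine surface $\PP\smallsetminus F$ has the homotopy type of a $2$-complex of Euler characteristic $21$. By Schanuel's lemma, $L\oplus\Lambda^m\cong\Lambda/\Nm\oplus\Lambda^{20+m}$ for some $m$. So each $L_k$ is free of rank $21$. The description by congruences holds for $\Lambda$ and $\Lambda/\Nm$, as one sees by localizing at $2$ and $3$; hence it holds for $L$. The forms agree because $\bar t-1$ is invertible in both quotients.

Since $\Hom_\Lambda(\Lambda/\Nm,\Lambda)=(t-1)\Lambda$, the determinant of $\lambda$ on $L_k$ is $t-1$ up to a unit. This gives the discriminants, as the kernel of $\lambda$ on $L_3/\theta$ is spanned by $\phi$. Projecting $\var x$ to the double plane gives an isometric embedding $L_2\to h^\perp$ of lattices of determinant $\pm2$, which proves (1).

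The signature at $t=e^{2\pi ik/6}$ is $1-2k(6-k)$, see~\cite{R}. The even lattice underlying $L_3$ has signature $-30\equiv2\bmod8$, so its discriminant form is $\lat{\frac23}$. This means that $w^2\equiv1\bmod 3$.
\end{proof}

\subsection{Singular points}\label{s.points}
Let $C$ be a singular simple sextic and $B=\bigcup B_P$ a union of disjoint Milnor balls about its singular points. Let $F$ be obtained from $C$ by smoothing it inside $B$. Up to a small isotopy $F$ is a nonsingular sextic, and any two smoothings are isotopic inside $B$. Put $W=E\cap B$ and $Y=E\cap\partial B$, and let $M$ be the closure of $E\smallsetminus B$. Then $M$ is a deformation retract of $\PP\smallsetminus C$.

Choose coordinates in $B_P$ in which $C$ has its real normal form with all branches real, and let $\psi_P$ be the complex conjugation in these coordinates. The normal form has, up to sign, a real morsification with saddles and minima only, whose diagram is the Dynkin graph of $P$, see \cite{AC} and \cite[\S4.1]{AGV}. Take for $F\cap B_P$ a real level set between the minima and the saddles.

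The Lefschetz thimbles over the two real segments give $\mu$ disjoint discs in $W$. They are the cocores of $2$-handles that build $W$ from a collar of $Y$. The involution $\psi_P$ fixes the thimble of a minimum pointwise and reflects the thimble of a saddle. Minima and saddles alternate along the graph. A saddle has at most two neighbors, so a trivalent vertex is a minimum.

Lift the thimbles to classes $\tau_i\in L$. Let $S_P$ be the submodule spanned by the thimbles of $P$, and let $S=\sum S_P$. Denote their images in $L_k$ by $S_{P,k}$ and $S_k$, and let $T_k=S_k^\perp$.

In the branched covering, $(t-1)\tau_i$ are the Thom--Sebastiani vanishing spheres. Hence $\tau_i^2=-1$, and for $i\ne i'$ the value $\lambda(\tau_i,\tau_{i'})$ is $\pm t^n$ if the vertices are adjacent and $0$ otherwise. In particular, $S_2\subset h^\perp$ is the root lattice of the singularities.

A lift of $\psi_P$ sends each $\tau_i$ to $\pm t^n\tau_i$. As the graph is connected, it acts on $S_{P,2}$ as $\pm\id$. \emph{We use only the three lifts acting on $S_{P,2}$ as the identity}; they differ by powers of $t^2$. The union of the maps $\psi_P$, a choice of their lifts, and the induced maps are all denoted by $\psi$.

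Since the graph is a tree, the form on the thimbles of $P$ is equivalent over $\mathbb C$ to $-1+A/|1-t|$, where $A$ is the adjacency matrix. Let $a$ and $b$ be the numbers of its nonnegative eigenvalues for $t=\omega$ and $t=-\omega$. They count the exponents of the root system not exceeding one sixth and one third of the Coxeter number.

The determinant of $\lambda$ on the thimbles is, up to a unit, the Alexander polynomial of the link. It equals $1-t+\dots+(-t)^n$ for $\bA_n$ and $(1-t)(1+(-t)^{n-1})$ for $\bD_n$. For $\bE_6$, $\bE_7$, $\bE_8$ it is the product of cyclotomic polynomials $\Phi_6\Phi_{12}$, $\Phi_1\Phi_9$, $\Phi_{15}$. Its values $d_3$, $d_6$ at $t=\omega$, $-\omega$ are listed, up to units, in Table~\ref{tab}.

The cokernel of $\lambda$ is $\E/d_k$, except that for $\bD_6$ and $k=3$ it is $\F_3^2$. Indeed, the determinants of the arms of the graph occur as corank one minors, and they are coprime in all other cases. In the exceptional case, the three branches give a kernel of dimension $2$ modulo $\theta$.

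\begin{table}[ht]
\caption{Local invariants; congruences are modulo $6$}\label{tab}
\[
\begin{array}{c|cccc|cccccc}
&\multicolumn{4}{c|}{\bA_n}&\bD_5&\bD_6&\bD_7&\bE_6&\bE_7&\bE_8\\
&n\equiv0,4&n\equiv1,3&n\equiv2&n\equiv5&&&&&&\\\hline
a&\multicolumn{4}{c|}{\lfloor(n+1)/6\rfloor}&1&1&1&1&1&1\\
b&\multicolumn{4}{c|}{\lfloor(n+1)/3\rfloor}&1&2&2&2&2&2\\
d_3&1&\theta&2&0&\theta&\theta^2&2\theta&4&3\theta&5\\
d_6&1&1&0&0&1&1&2&0&1&1
\end{array}
\]
\end{table}

\subsection{Abelian sextics}
If $C$ is abelian, then $H_1(\tilde M)=0$, so the map $H_2(\tilde E)\to H_2(\tilde E,\tilde M)=\Lambda^\mu$ is onto. This map is the intersection with the thimbles. Hence $S$ is a free direct summand of $L$ with basis $\tau_i$.

Since $F\smallsetminus B$ is connected, $H_1(F\cap B)$ is a direct summand of $H_1(F)$. Lifting a basis of $H_1(F)$ that contains the classes $\partial\tau_i$, we obtain an orthogonal splitting
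\begin{equation}\label{split}
L_3\otimes\Z_3=H\oplus(\E\otimes\Z_3)w,
\end{equation}
where $H\supset S_3$ is unimodular and $w$ lifts $\phi$.

From now on $a$ and $b$ denote sums over all singular points, and $\nu_k$ is the number of points with $d_k=0$. Then
\begin{equation}\label{T}
\begin{gathered}
\rk\hat T_k=21-\mu-\nu_k,\qquad \sigma_+\hat T_3=3-a,\qquad\sigma_+\hat T_6=6-b,\\
\discr\hat T_3\cong\discr\hat S_3\oplus\discr L_3,\qquad\discr\hat T_6\cong\discr\hat S_6,
\end{gathered}
\end{equation}
where $\sigma_+$ is the positive inertia index. The isomorphisms are natural.

\subsection{Model maps}\label{s.model}
Objects related to a second sextic $C'$ are marked with a prime.

\begin{lemma}\label{links}
An orientation preserving diffeomorphism between oriented links of simple singular points is isotopic to one induced by an analytic isomorphism of the germs. A degree one map $(Y_P,\partial Y_P)\to(Y'_{P'},\partial Y'_{P'})$ of link exteriors that is bijective on $\pi_1$ and respects oriented meridians is homotopic, as a map of pairs, to such a diffeomorphism.
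\end{lemma}

\begin{proof}
By Waldhausen \cite[Theorem~6.1]{W}, a map as in the second statement is homotopic to a diffeomorphism, which extends to the links. So we consider the first statement. The two points have the same type. Every permutation of the branches preserving their types and linking numbers is induced by a linear symmetry of a normal form. Thus we may assume that we have a self-diffeomorphism preserving each component, and we must isotope it to the identity.

For $\bA_1$ the exterior is a thickened torus and the action on $\pi_1$ is trivial, which suffices. In the other cases the exterior is Seifert fibered over a hyperbolic orbifold. This orbifold is a sphere with three special points, each a hole or a cone point, and the cone points have distinct orders. The diffeomorphism can be made fiber preserving. It preserves the orientation of the fibers, as they link the curve positively, and hence that of the base. It fixes the three special points, so it is isotopic to the identity on the base. What remains is a product of twists along vertical annuli joining the boundary tori. It is trivial because the meridians are preserved.
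\end{proof}

\begin{corollary}\label{discr}
Let $C$ be abelian and $d_3(P)\ne0$. A diffeomorphism of $(B_P,F\cap B_P)$ preserving both orientations and each boundary circle acts on $\discr S_{P,3}$ as a power of $\omega$.
\end{corollary}

\begin{proof}
The lattice $S_{P,3}$ is the second homology of the triple covering of $B_P$ branched at $F$. Hence its discriminant is the first homology of the boundary of this covering.
\end{proof}

\begin{definition}
A \emph{model map} from $C$ to $C'$ is a degree one map $g\colon(E,\partial E)\to(E',\partial E')$, lifted to the universal coverings, that coincides on $W$ with an orientation preserving diffeomorphism $(B,F\cap B)\to(B',F'\cap B')$. It is \emph{direct} or \emph{reversing} if this diffeomorphism preserves or reverses the orientation of $F\cap B$.
\end{definition}

A degree one map is onto in homology, and the ranks are equal. So $g$ induces an isomorphism $L\to L'$ respecting intersections and taking each $S_P$ onto some $S'_{P'}$. If $g$ is direct, the maps $g_k\colon L_k\to L'_k$ are isometries and $g\phi=\phi'$. If $g$ is reversing, then $g_2$ is an isometry, $g_3$ and $g_6$ are anti-isometries, and $g\phi=-\phi'$. Changing the lift by $t$ changes the sign of $g_2$.

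\begin{proposition}\label{model}
Let $f\colon(\PP,C)\to(\PP,C')$ be an oriented homeomorphism and $C_0$ a singular perturbation of $C$. Then there are a perturbation $C_0'$ of $C'$ and a map $E\to E'$ that is a direct model map both from $C$ to $C'$ and from $C_0$ to $C_0'$.
\end{proposition}

\begin{proof}
The map $f$ preserves local fundamental groups, so it matches the singular points. Choose $B$ so that $f(B)\subset B'$. Let $\rho\colon\PP\smallsetminus C'\to M'$ be the retraction that first pushes out of $B'$ along the cone structure and then out of the tube about $C'$. If the tube about $C$ is thin enough, $\rho f$ takes $Y$ to $Y'$ and $M\cap\partial E$ to $M'\cap\partial E'$. This map has degree one, and Lemma~\ref{links} applies to its restrictions to the link exteriors. After a homotopy, it is given on $Y$ by an analytic isomorphism $\alpha\colon(B,C\cap B)\to(B',C'\cap B')$.

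Since $\mu\le19$, sextics induce a simultaneous versal deformation of the singular points of $C'$, see~\cite{dPW}. So $\alpha(C_0\cap B)$ is realized, up to a small isotopy, by a sextic $C_0'$. Take for $F$ a smoothing of $C_0$, let $F'\cap B'=\alpha(F\cap B)$, and extend the map over $W$ by $\alpha$.
\end{proof}

The period of the double plane orients the positive definite $2$-subspaces of $L_2\otimes\mathbb R$. Call an isometry $\gamma\colon L_2\to L_2'$ \emph{positive} if it respects these orientations and \emph{negative} otherwise. This notion depends only on $F$ and $F'$. The complex conjugation is a reversing model map from $C$ to $\bar C$, and it induces a negative isometry.

Any isometry $\gamma$ extends to the $K3$ lattices, taking $h$ to $h'$. If $\gamma(S_2)=S_2'$, it becomes an isomorphism of homological types after a correction by the Weyl group of $S_2$. Thus the classification of marked sextics in \cite[\S3.4]{D} reads as follows.

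\begin{theorem}[Degtyarev]\label{Deg}
If $\gamma\colon(L_2,S_2)\to(L_2',S_2')$ is a positive isometry, then $C$ is rigidly isotopic to $C'$. The isotopy can be chosen so that the resulting diffeomorphism is a direct model map $g$ with $g_2=\gamma$ on $T_2$.
\end{theorem}

Together with Proposition~\ref{model}, this gives the following.

\begin{corollary}\label{upto}
If simple sextics $C$ and $C'$ are topologically isotopic, then $C'$ is rigidly isotopic to $C$ or to $\bar C$.\qed
\end{corollary}

\subsection{Proof of Theorem~\ref{smooth}}\label{s.smooth}
Let $f$ be an oriented diffeomorphism. In local coordinates at a singular point and its image, consider the functions $(1-s)|z|^2+s|f(z)|^2$, $s\in[0,1]$. Each has a nondegenerate minimum at the origin. On a branch $z=u^mz_0+\dots$ each increases, with nonzero derivative, along the rays of the $u$-plane near $0$. So their small level spheres are transversal to the curve, uniformly in $s$. After an isotopy of the pair, $f$ therefore takes Milnor balls to Milnor balls. By Lemma~\ref{links}, it can be replaced inside these balls by a diffeomorphism holomorphic near the singular points. The main theorem of~\cite{D} now applies.\qed

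\section{Tight sextics}

\subsection{The set of singularities $\bD_6\oplus2\bA_5$}
Abelian sextics with this set of singularities form one rigid isotopy class~\cite{AD}. It contains perturbations of the sextic with the set $\bD_{19}$, whose lattice $T_2$ has a vector of self-intersection $2$, see \cite[\S5.4]{D}. So there is $v\in T_2$ with $(v,v)=1$. The reflection $r_v$ is a negative isometry of $L_2$ identical on $S_2$.

\begin{proposition}\label{D6}
An abelian sextic with $\Sigma=\bD_6\oplus2\bA_5$ has no direct model self-map $g$ with $g_2=r_v$ on $T_2$.
\end{proposition}

\begin{proof}
By \eqref{T} and Lemma~\ref{definite}, both $\hat T_3$ and $\hat T_6$ are isomorphic to $3\lat{-1}$. The isometries of this lattice are monomial matrices.

Suppose that $g$ exists. The extension of $r_vg_2$ to the $K3$ lattice is identical on the orthogonal complement of $S_2$. Hence $g_2$ is identical on $\discr S_2$. The three nonzero elements of $\discr\bD_6$ correspond to the three branches, so $g$ preserves each branch. By Corollary~\ref{discr} and $g\phi=\phi$, the map $g_3$ is identical on $\discr\hat T_3=\theta^{-1}\hat T_3/\hat T_3$. So its matrix on $\hat T_3$ is diagonal, with cube roots of unity as entries, and $g^3$ is identical on $\hat T_3$.

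The lattices $\hat S_3$ and $\hat S_6$ are unimodular at $2$. Therefore $\hat T_3/2$ and $\hat T_6/2$ are the same space, namely the orthogonal complement of $S$ in $L_3/2=L_6/2$ modulo its kernel. It follows that the matrix of $g^3$ on $\hat T_6$ is diagonal.

Similarly, $\hat T_6/\theta$ is $T_2/3$ modulo its kernel, and $g^3$ acts on it as $r_v$. This reflection is diagonal only if $v$ reduces to a basis vector, up to sign. But $(v,v)=1\not\equiv-1\bmod3$.
\end{proof}

\subsection{The set of singularities $\bE_6\oplus2\bA_5\oplus\bA_1$}

\begin{proposition}\label{E6}
An abelian sextic with $\Sigma=\bE_6\oplus2\bA_5\oplus\bA_1$ has no reversing model self-map.
\end{proposition}

\begin{proof}
Let $c$ be the anti-isometry of $L_3$ induced by such a map. By \eqref{T} and Lemma~\ref{definite}, $\hat T_3$ has an orthogonal basis with $e_1^2=-1$ and $e_2^2=-4$. Both vectors are unique up to units, so $ce_2=ue_2$ for a unit $u$. The vector $w$ in \eqref{split} lies in $T_3\otimes\Z_3$. Since $w^2\equiv1\bmod3$, both its coordinates are nonzero modulo $\theta$. Since $cw\equiv-w\bmod\theta$, we get $u=-\omega^n$.

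Let $P$ be the point of type $\bE_6$. The class $e_2/4$ corresponds to a generator $y$ of $\discr S_{P,3}=\E/4$, and
\begin{equation}\label{y}
y^2\equiv\tfrac14\bmod\Z,\qquad cy=-\omega^ny .
\end{equation}

Now compute $c$ locally. Let $\tau$ be the thimble at the end of a long arm of $\bE_6$, and let $y_0$ be the corresponding vector of the dual basis. The determinants of $1-A/\sqrt3$ for $\bD_5$ and $\bE_6$ are $-1/9$ and $-4/27$. Hence $y_0^2=-3/4\equiv1/4\bmod\Z$. The elements of norm one in $\E/4$ are the six units of $\E$, so $y=u'y_0$ for a unit $u'$.

The vertex $\tau$ is at even distance from the trivalent one, so it is a minimum. Thus $\psi_P$ multiplies $\tau$, and hence $y_0$, by a power of $\omega$. By Corollary~\ref{discr}, the same is true for the action of $c$ on the class of $y_0$. As $\bar u'/u'$ is also a power of $\omega$, we get $cy=\omega^my$. This contradicts \eqref{y}, since $-1$ is not a power of $\omega$ modulo $4$.
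\end{proof}

\subsection{Proof of Theorem~\ref{main}(1)}\label{s.proof1}
A rigid isotopy gives a topological one. Conversely, let $C$ be tight and topologically isotopic to $C'$. Let $C_0$ be a perturbation as in the definition of tightness, and take $C_0'$ and $g$ from Proposition~\ref{model}. By Theorem~\ref{Deg}, it suffices to show that $g_2$ is positive. Suppose that it is negative.

If $C_0$ has the set $\bD_6\oplus2\bA_5$, then $g_2r_v$ is positive. Theorem~\ref{Deg} realizes its restriction to $T_2(C_0)$ by a diffeomorphism $g'$ from $C_0$ to $C_0'$. Then $(g')^{-1}g$ contradicts Proposition~\ref{D6}.

If $C_0$ has the set $\bE_6\oplus2\bA_5\oplus\bA_1$, compose $g$ with the conjugation. We obtain a reversing model map from $C_0$ to $\bar C_0'$ that induces a positive isometry. So these two curves are rigidly isotopic, and $C_0$ has a reversing model self-map. This contradicts Proposition~\ref{E6}.\qed

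\section{Construction of homeomorphisms}
In this section $C$ is an abelian sextic, and $E'$, $M'$, $L'$ are second copies of $E$, $M$, $L$.

\subsection{An extension criterion}

\begin{proposition}\label{surgery}
Let $\Psi\colon\partial M\to\partial M'$ be an orientation preserving diffeomorphism that lifts to $\partial\tilde M\to\partial\tilde M'$, and let $N=M\cup_\Psi(-M')$. Assume that $H_2(\tilde N)$ has an isotropic $\Lambda$-submodule $K$ complementary both to $H_2(\tilde M)$ and to $H_2(\tilde M')$. Then $\Psi$ extends to a homeomorphism $M\to M'$.
\end{proposition}

\begin{proof}
We first find a homotopy equivalence. One has $\pi_1(N)=\pi$. Let $\Pi\supset N$ be obtained by attaching cells to kill $K\subset\pi_2(N)$ and all higher homotopy groups. The pairs $(\Pi,M)$ and $(\Pi,M')$ are $3$-connected. The only obstruction to deforming $N$ into $M$ inside $\Pi$, relative to $M$, is the image of $[N]$ in
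\[
H^4(N,M;\pi_4(\Pi,M))=H_4(\Pi,M).
\]
Since $M$ has the homotopy type of a $2$-complex, this is the group of coinvariants of $H_4(\tilde\Pi)=\Gamma(\pi_2M)$. Here $\Gamma$ denotes symmetric $2$-tensors.

These coinvariants are torsion free, cf.~\cite{HK}. Indeed, by Schanuel's lemma $\pi_2M$ is a direct summand of the kernel of an epimorphism $\varepsilon\colon\Lambda^n\to\Z$. The contraction $\varepsilon\otimes1\colon\Gamma(\Lambda^n)\to\Lambda^n$ is onto, with kernel $\Gamma(\ker\varepsilon)$. So $\Gamma(\pi_2M)$ is a direct summand of the permutation module $\Gamma(\Lambda^n)$.

By transfer, it remains to check that $[\tilde N]$ vanishes in $H_4(\tilde\Pi)$. This means that the cup product vanishes on the image of $H^2(\tilde\Pi)$ in $H^2(\tilde N)$. That image is dual to $K^\perp$, and $K^\perp=K$ because $K$ is primitive, isotropic, and of half rank. Thus we get a retraction $N\to M$. Its restriction $\rho\colon M'\to M$ is a homotopy equivalence equal to $\Psi^{-1}$ on the boundary.

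For a finite fundamental group, the topological surgery sequence is exact in dimension $4$, see \cite[\S11.3]{FQ}. One has $\operatorname{Wh}(\Z/6)=0$ and $L_5(\Z[\Z/6])=0$, see~\cite{Bak}. Hence two homotopy equivalences to $M$ that are homeomorphisms on the boundary and have the same normal invariant differ by a homeomorphism compatible with the boundary maps.

The normal invariant of $\rho$ is determined by its Kervaire class $k\in H^2(M,\partial M;\F_2)$, since the signatures agree. The square $k^2$ is the difference of the Kirby--Siebenmann invariants, see~\cite{KT}, so it vanishes. By Wu's formula, $w_2(M)$ vanishes on $k\cap[M]$.

The bundle $\mathcal O(1)|_M$ is associated with a faithful character of $\pi$, so $w_2(M)$ is induced from the generator of $H^2(\pi;\F_2)=\F_2$. By the Hopf exact sequence, $k\cap[M]$ is represented by some $\alpha\in\pi_2(M)$. For $w_2(\alpha)=0$, the pinch map
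\[
M\to M\vee S^4\xrightarrow{\ \id\vee\alpha\eta^2\ }M,
\]
where $\eta^2$ generates $\pi_4(S^2)$, is a homotopy equivalence whose Kervaire class is dual to $\alpha$; see \cite[\S5]{CH} and \cite[Theorem~18]{KT}. It is identical on the boundary and has the same normal invariant as $\rho$. The statement follows.
\end{proof}

\subsection{Reversing pairs}

\begin{definition}\label{pair}
A \emph{reversing pair} consists of anti-isometries $c_3$ of $L_3$ and $c_6$ of $L_6$ such that
\begin{enumerate}
\item both extend $\psi$, for one and the same choice of lifts in Section~\ref{s.points};
\item $c_3\phi=-\phi$ in $L_3/\theta$; equivalently, $c_3$ is identical on $\discr L_3$;
\item $c_6\equiv\id\bmod\theta$;
\item $c_3\equiv c_6\bmod2$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{realization}
If an abelian sextic $C$ has a reversing pair, then there is a regular oriented homeomorphism $(\PP,C)\to(\PP,\bar C)$.
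\end{theorem}

\begin{proof}
We extend $\psi$ from $B$ to a self-homeomorphism of $(\PP,C)$. Its composition with the conjugation is as required.

\emph{Step 1: extension to $F$.}
The identity of $H_1(F;\F_2)$ and the map of $H_1(F;\F_3)$ induced by $c_3$ form an anti-symplectic automorphism of $H_1(F;\Z/6)$ extending $\psi$. We claim that it is induced by a diffeomorphism $\Psi_F$ of $F$ extending $\psi$.

Since $F\smallsetminus B$ is connected, some orientation reversing extension exists. So it suffices to realize any symplectic automorphism identical on $H_1(F\cap B)$ by Dehn twists in $F\smallsetminus B$. The orthogonal complement of $H_1(F\cap B)$ is $V\oplus V_0$, where $V$ has a standard symplectic basis of curves $x_i$ and $V_0$ is spanned by the boundary circles $y_j$. The group in question has a filtration with quotients $\operatorname{Sp}(V/6)$, $\Hom(V,V_0/6)$, and $\Gamma(V_0)/6$. These are generated by twists along curves in the handles, along the curves $x_i$ and $x_i+y_j$, and along the curves $y_j$ and $y_j+y_k$, respectively. This proves the claim.

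By Proposition~\ref{L}(4), the quadruple $((\Psi_F)_*,\id,c_3,c_6)$ defines an automorphism $c$ of $L$. It satisfies $ct=\bar tc$, extends $\psi$, and takes $\phi$ to $-\phi$.

\emph{Step 2: extension to $\partial E$.}
Lift $\Psi_F$ to a map $\tilde\Psi$ of the principal circle bundle $\partial\tilde E\to F$ that inverts the circle action. The restriction $H^1(F)\to H^1(F\cap B)$ is onto. So, after a gauge transformation, $\tilde\Psi$ coincides over $F\cap B$ with the chosen lifts of $\psi$.

The actions of $\tilde\Psi$ and $c$ on $H_1(\partial\tilde E)$ now differ by a homomorphism $H_1(F)/H_1(F\cap B)\to(\Z/6)\phi$. Its source is free, so it is realized by a gauge transformation trivial over $F\cap B$. Hence we may assume that the two actions agree. The map $\tilde\Psi$ descends to a bundle map $\Psi$ of $\partial E$, which extends over the tubular neighborhood of $F$.

\emph{Step 3: an isotropic submodule.}
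Let $Z=E\cup_\Psi(-E')$, with $t$ acting on $\tilde E'$ as $\bar t$, and let $R=H_2(\partial\tilde E)$. There is an exact sequence
\[
0\to R\to H_2(\tilde Z)\xrightarrow{(p,p')}L\oplus L'\to H_1(\partial\tilde E)\to0,
\]
in which $\ker p'=H_2(\tilde E)$ and $\ker p=H_2(\tilde E')$. The signs are chosen so that the image of $(p,p')$ consists of the pairs with $\tilde\Psi_*\partial x=\partial x'$. Put
\[
K^+=\{z\mid p'z=c(pz)\},\qquad K^0=\{z\in K^+\mid\Nm z=0\},\qquad Q=K^+/K^0 .
\]
By Step 2, both $p\colon K^+\to L$ and $p'\colon K^+\to L'$ are onto, with kernel $R$.

In each nontrivial eigenspace of $t$, the module $K^+$ is the graph of a map preserving intersections. So $K^0$ is orthogonal to $K^+$, and the intersection form descends to $Q$. The form on $Q$ is even. Indeed, $z\cdot z=z\cdot t^3z$ for $z\in K^+$, and the intersection points of a generic surface with its image under a free involution come in pairs.

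The group $R$ embeds in $Q$ as an isotropic subgroup. The pairing $R\times Q\to\Z$ factors through the perfect pairing of $R$ with the quotient $H_1(F)$ of $Q$. Hence $R$ is primitive, and the sequence $0\to R\to Q\to H_1(F)\to0$ is exact.

The spheres $s_i=\tau_i\cup(-\psi\tau_i)$ and their translates are disjoint, have trivial normal bundles, and lie in $K^+$. Choose a section $\xi\colon H_1(F)\to Q$ with $\xi(\partial\tau_i)=s_i$. The form $\xi x\cdot\xi y$ is even, and it vanishes when both arguments are in $H_1(F\cap B)$. So it equals $\beta(x,y)+\beta(y,x)$, where $\beta(x,\cdot)=0$ for $x\in H_1(F\cap B)$. Regard $\beta$ as a map $H_1(F)\to R$. Then $\xi-\beta$ is a section whose image is isotropic and contains all $s_i$.

Let $K\subset K^+$ be the preimage of this image. It is a submodule, since $(t-1)K^+\subset K^0$. It is isotropic and maps isomorphically onto both $L$ and $L'$. Therefore
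\[
H_2(\tilde Z)=H_2(\tilde E)\oplus K=H_2(\tilde E')\oplus K .
\]

\emph{Step 4: extension to $M$.}
The part of $Z$ lying over $B$ is the double of $W$ along $W\cap\partial E$. Surgery on the doubled thimbles turns it into $Y\times[0,1]$. So it turns $Z$ into the manifold $N=M\cup(-M')$, glued by $\psi$ along $Y$ and by $\Psi$ along the rest of the boundary.

Let $J\subset K$ be spanned over $\Lambda$ by the $s_i$. It is primitive, so $H_2(\tilde N)=J^\perp/J$. Since $H_2(\tilde M)=H_2(\tilde E)\cap J^\perp$, we have $J^\perp=H_2(\tilde M)\oplus K$, and likewise for $M'$. Thus $K/J$ satisfies the hypotheses of Proposition~\ref{surgery}, and the map extends over $M$.
\end{proof}

\section{Asymmetric homological types}

\subsection{The list}\label{s.list}
An irreducible sextic is \emph{non-special} if its group has no nonabelian dihedral quotient. Abelian sextics are non-special. By \cite[\S2]{AD}, a non-special simple sextic is rigidly isotopic to its conjugate unless its set of singularities is listed below; for brevity we write $+$ for $\oplus$.

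Each set without an asterisk gives exactly one pair of conjugate classes, and the curves are abelian. The sets with an asterisk give 16 pairs in all, whose groups are not determined in~\cite{AD}.

{\raggedright
\begin{itemize}
\item[(0)] The 19 tight sets. Those containing $\bE_6+2\bA_5+\bA_1$:
$\bE_8+\bE_6+\bA_5$, $\bE_8+\bA_{11}$, $\bE_8+\bA_6+\bA_5$, $\bE_8+2\bA_5$, $\bE_7+\bE_6+\bA_6$, $\bE_7+\bE_6+\bA_5$, $\bE_6+\bA_{13}$, $\bE_6+\bA_{12}+\bA_1$, $\bE_6+\bA_{11}+\bA_1$, $\bE_6+\bA_7+\bA_6$, $\bE_6+\bA_7+\bA_5$, $\bE_6+\bA_6+\bA_5+\bA_1$, $\bE_6+2\bA_5+\bA_1$.
The others, containing $\bD_6+2\bA_5$:
$\bE_7+\bA_{12}$, $\bE_7+2\bA_6$, $\bD_{13}+\bA_6$, $\bD_7+\bA_{12}$, $\bD_7+2\bA_6$, $\bD_6+2\bA_6$.

\item[(1)] With $a=2$, $b=5$:
$\bE_8+\bE_7+\bA_4$, $\bE_8+\bA_{10}+\bA_1$, $\bE_8+\bA_7+\bA_4$, $\bE_8+\bA_6+\bA_4+\bA_1$, $\bE_7+\bA_7+\bA_4$, $\bD_5+\bA_{10}+\bA_4$, $2\bA_7+\bA_4$.
With $a=2$, $\mu=19$, $\nu_6\ge1$:
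$\bE_8+\bA_8+\bA_2+\bA_1$, $\bE_7+\bA_8+\bA_4$, $\bE_6+\bA_{10}+\bA_2+\bA_1$, $\bE_6+\bA_9+\bA_4$, $\bE_6+\bA_8+\bA_4+\bA_1$, $\bE_6+\bA_6+\bA_4+\bA_2+\bA_1$, $\bD_5+\bA_8+\bA_4+\bA_2$, $\bA_{16}+\bA_2+\bA_1$,
${}^*\bA_{14}+\bA_4+\bA_1$, ${}^*\bA_{12}+\bA_4+\bA_2+\bA_1$, ${}^*\bA_{10}+\bA_8+\bA_1$, ${}^*\bA_{10}+\bA_6+\bA_2+\bA_1$, ${}^*\bA_8+\bA_7+\bA_4$, ${}^*\bA_8+\bA_6+\bA_4+\bA_1$.

\item[(2)] $\bA_{15}+\bA_4$, $2\bA_6+2\bA_3$, ${}^*\bA_{10}+\bA_6+\bA_3$, ${}^*\bA_9+\bA_6+\bA_4$.

\item[(3)] $\bD_7+\bA_{10}+\bA_2$.

\item[(4)] $\bD_5+2\bA_6+\bA_1$, ${}^*\bA_{10}+2\bA_4+\bA_1$.

\item[(5)] $\bA_{18}+\bA_1$, ${}^*\bA_{13}+\bA_6$, ${}^*\bA_{12}+\bA_7$, ${}^*\bA_{12}+\bA_6+\bA_1$, ${}^*\bA_7+2\bA_6$.

\item[(6)] $3\bA_6$.

\item[(7)] $\bE_8+\bD_5+\bA_6$, $\bE_6+\bD_5+\bA_8$, $\bD_5+\bA_{14}$, $\bD_5+\bA_8+\bA_6$.
\end{itemize}
\par}

\subsection{Proof of Theorem~\ref{main}(2)}\label{s.proof2}
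By Corollary~\ref{upto} and Theorem~\ref{realization}, it suffices to find a reversing pair for every abelian sextic in groups (1)--(7). In all these cases $S_3$ is nondegenerate. The invariants of $T_3$ and $\hat T_6$ are read from Table~\ref{tab} and \eqref{T}. We use two observations.

\smallskip
(A) \emph{If $\hat T_6$ is unimodular and either indefinite or of rank at most $1$, then every $c_3$ extending $\psi$ and identical on $\discr L_3$ belongs to a reversing pair.}
Indeed, by Lemma~\ref{local} there are local extensions of $\psi$ to $L_6$ that reduce to $c_3$ modulo $2$ and to the identity modulo $\theta$. Apply Lemma~\ref{global} with the congruence subgroups modulo $2\theta$. The determinants are given by \eqref{refl}. The hypothesis of (A) holds in groups (1), (4) and (7).

\smallskip
(B) \emph{Assume that $T_3$ is indefinite and $\Sigma$ has at most one point $\bE_8$. Let $c^{(2)}$ extend $\psi$ to $L_3\otimes\Z_2$, and let $G^{(2)}$ be an open subgroup with $\det G^{(2)}\supset U^{(2)}$. Then there is $c_3\in c^{(2)}G^{(2)}$ extending $\psi$ and identical on $\discr L_3$.}
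Indeed, at $p=3$ extend $\psi$ to the summand $H$ of \eqref{split}, and let $w\mapsto-w$. Let $G^{(3)}$ consist of the isometries identical on $\discr L_3$, and use \eqref{refl} with $v=w$. At $p>3$ the discriminant of $T_3$ is cyclic and its rank is at least $2$, so it has a vector whose square is a unit. Lemmas~\ref{local} and~\ref{global} apply.

\subsubsection*{Group \textup{(1)}}
The lattice $T_3$ is indefinite. There is at most one point $\bE_6$, so the form on $T_3$ is not divisible by $4$. By \eqref{refl}, we can apply (B) with the full group $G^{(2)}$. Then apply (A).

\subsubsection*{Group \textup{(2)}}
Here $S_6$ is unimodular, and $T_6\cong r\lat{-1}$ by Lemma~\ref{definite}. Let $c_6$ be $\psi$ on $S_6$ and fix an orthonormal basis of $T_6$. The lattice $T_3$ is indefinite and unimodular at $2$. Apply (B) with $c^{(2)}\equiv c_6\bmod2$ and the congruence subgroup modulo $2$.

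\subsubsection*{Group \textup{(3)}}
Here $\hat T_6\cong\lat{-2}$. Lemma~\ref{global}, with the congruence subgroup modulo $\theta$ at $3$ and the full groups elsewhere, gives $c_6\equiv\id\bmod\theta$ extending $\psi$.

Let $P$ be the cusp and $e$ a generator of $\ker S_{P,6}$. The transvection $\varkappa\colon x\mapsto x+\theta(x,e)e$ is an isometry of $L_6$, identical on $S_6$ and modulo $\theta$. Modulo $2$ it is $x\mapsto x+(x,e)e$.

In $L_3\otimes\Z_2$, the class $e\bmod2$ has a lift $v$ orthogonal to $S_3$. Since $d_3(P)=2$, it also has a lift $v'\in S_{P,3}\otimes\Z_2$ with $(v')^2\equiv2\bmod4$. As $v-v'$ is divisible by $2$, we get $v^2\equiv2\bmod4$.

The lattice $T_3$ is indefinite. Apply (B) with $c^{(2)}\equiv c_6\bmod2$ and the group of isometries congruent to $\id$ or $\varkappa$ modulo $2$. This group contains the maps \eqref{refl} defined by $v$. Then one of $(c_3,c_6)$ and $(c_3,c_6\varkappa)$ is a reversing pair.

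\subsubsection*{Groups \textup{(4)} and \textup{(5)}}
The lattice $T_3$ is definite, of rank $r\le3$ and discriminant $\F_3^r$. By Lemma~\ref{definite} it has an orthonormal basis $f_i$. The anti-isometry $f_i\mapsto-f_i$ is identical on $\discr T_3=\theta^{-1}T_3/T_3$.

Multiplication by $\theta$ identifies $\discr S_3$ with the kernel of the intersection form on $H_1(F\cap B;\F_3)$. This kernel is spanned by the boundary circles, and $\psi$ reverses each of them because the branches are real. As $\bar\theta=-\theta$, the map $\psi$ is identical on $\discr S_3$. So the sum of the two anti-isometries extends to a map $c_3$ of $L_3$ identical on $\discr L_3$. In group (4), apply (A).

In group (5), $T_6$ has an orthonormal basis $e_1,e_2$, and we define $c_6$ as in group (2). An orthonormal basis of a Hermitian plane over $\F_4$ is unique up to order and scalars. So we can choose $f_i\equiv e_i\bmod2$. Since $S_3$ is unimodular at $2$, this gives $c_3\equiv c_6\bmod2$.

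\subsubsection*{Group \textup{(6)}}
Both $S_3$ and $S_6$ are unimodular. Define $c_6$ by an orthonormal basis $e_1,e_2,e_3$ of $T_6$. The even lattice underlying $T_3$ is negative definite of rank $6$ and determinant $3$, so it is $\bE_6$. Its $36$ pairs of roots represent all $36$ anisotropic classes modulo $2$. Choose roots $f_i\equiv e_i\bmod2$. For $i\ne j$ one has $(f_i,f_j)\in2\theta^{-1}\E$ and $|(f_i,f_j)|\le1$, so the $f_i$ are orthogonal.

The lattice $T_3$ lies between their span and $\theta^{-1}$ times their span. Hence both anti-isometries $f_i\mapsto\pm f_i$, with a common sign, preserve $T_3$. One of them is identical on $\discr T_3=\discr L_3$. Its sum with $\psi$ is the required $c_3$.

\subsubsection*{Group \textup{(7)}}
Let $P$ be the point $\bA_n$ written last in the set. Perturb it to $\bA_5\oplus\bA_{n-6}$ by deleting the sixth vertex. The resulting abelian sextic $C_0$ has the set
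\[
\bE_8+\bD_5+\bA_5,\qquad\bE_6+\bD_5+\bA_5+\bA_2,\qquad\text{or}\qquad\bD_5+\bA_8+\bA_5 .
\]
None of these is listed in Section~\ref{s.list}. So $C_0$ is rigidly isotopic to $\bar C_0$ and has a reversing model self-map. This map preserves each singular point, as their types are distinct.

The first six thimbles of $P$ span a unimodular sublattice $H\subset L_3$. The first five span a sublattice $H_0$ with kernel of rank one, and $H_0^\perp/\ker H_0=H^\perp$. Under this identification, the lattice of the point $\bA_{n-6}$ becomes $S_{P,3}\cap H^\perp$. Thus the model map induces an anti-isometry of $H^\perp$. Its sum $c'$ with $\psi|_H$ is an anti-isometry of $L_3$ that is identical on $\discr L_3$ and preserves $S_{Q,3}$ for each singular point $Q$ of $C$.

On each $\discr S_{Q,3}$, the maps $c'$ and $\psi_Q$ differ by a power of $\omega$. For $Q\ne P$ this is Corollary~\ref{discr}, since no branches of $Q$ can be permuted. For $Q=P$ it holds because the discriminant is $0$ or $\F_4$. After changing the lifts $\psi_Q$ by powers of $t^2$, the maps $c'$ and $\psi$ agree on $\discr S_3$. Then $\psi\oplus c'|_{T_3}$ extends to $L_3$ and is identical on $\discr L_3$. Apply (A).\qed

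\smallskip
Corollary~\ref{cor} follows from Theorems~\ref{main} and~\ref{smooth}, as groups (1)--(7) contain 25 sets without an asterisk.

\subsection{Concluding remarks}\label{s.remarks}

\subsubsection*{The remaining irreducible sextics}
For the 16 pairs marked with an asterisk, the proof shows that the curves are topologically isotopic provided that their groups are abelian, as is expected in~\cite{D2}. We do not compute these groups. The other two pairs are of torus type, with the sets of singularities $\bE_6\oplus\bA_8\oplus2\bA_2\oplus\bA_1$ and $\bA_8\oplus\bA_5\oplus\bA_4\oplus\bA_2$. Their groups map onto $\Z/2*\Z/3$, and the surgery argument of \S5 does not apply.

\subsubsection*{Reducible sextics}
Theorem~\ref{main}(1), Theorem~\ref{smooth} and Corollary~\ref{upto} hold for reducible curves. For a reducible sextic that is not tight and not rigidly isotopic to its conjugate, we do not know whether the two curves are topologically isotopic.

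\begin{thebibliography}{99}
\bibitem{AC} N.~A'Campo, \emph{Le groupe de monodromie du d\'eploiement des singularit\'es isol\'ees de courbes planes.~I}, Math. Ann. 213 (1975).
\bibitem{AD} A.~Akyol, A.~Degtyarev, \emph{Geography of irreducible plane sextics}, Proc. London Math. Soc. 111 (2015); arXiv:1406.1491.
\bibitem{AGV} V.~Arnold, S.~Gusein-Zade, A.~Varchenko, \emph{Singularities of differentiable maps}, vol.~II, Birkh\"auser, 1988.
\bibitem{Bak} A.~Bak, \emph{The computation of surgery groups of finite groups with abelian $2$-hyperelementary subgroups}, Lecture Notes in Math. 551, Springer, 1976.
\bibitem{Bo} S.~Boyer, \emph{Simply-connected $4$-manifolds with a given boundary}, Trans. Amer. Math. Soc. 298 (1986).
\bibitem{CH} T.~Cochran, N.~Habegger, \emph{On the homotopy theory of simply connected four manifolds}, Topology 29 (1990).
\bibitem{CP} A.~Conway, M.~Powell, \emph{Embedded surfaces with infinite cyclic knot group}, Geom. Topol. 27 (2023).
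\bibitem{D5} A.~Degtyarev, \emph{Isotopy classification of complex plane projective curves of degree $5$}, Algebra i Analiz 1 (1989).
\bibitem{D} A.~Degtyarev, \emph{On deformations of singular plane sextics}, J. Algebraic Geom. 17 (2008), 101--135.
\bibitem{D2} A.~Degtyarev, \emph{On the Artal--Carmona--Cogolludo construction}, J. Knot Theory Ramifications 23 (2014).
\bibitem{dPW} A.~du Plessis, C.~T.~C.~Wall, \emph{Singular hypersurfaces, versality, and Gorenstein algebras}, J. Algebraic Geom. 9 (2000).
\bibitem{F} U.~First, \emph{Witt's extension theorem for quadratic spaces over semiperfect rings}, J. Pure Appl. Algebra 219 (2015).
\bibitem{FQ} M.~Freedman, F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton Univ. Press, 1990.
\bibitem{HK} I.~Hambleton, M.~Kreck, \emph{On the classification of topological $4$-manifolds with finite fundamental group}, Math. Ann. 280 (1988).
\bibitem{KK} V.~Kharlamov, Vik.~Kulikov, \emph{Diffeomorphisms, isotopies, and braid monodromy factorizations of plane cuspidal curves}, C. R. Acad. Sci. Paris S\'er. I 333 (2001).
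\bibitem{KR} H.~J.~Kim, D.~Ruberman, \emph{Topological triviality of smoothly knotted surfaces in $4$-manifolds}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{KT} R.~Kirby, L.~Taylor, \emph{A survey of $4$-manifolds through the eyes of surgery}, Surveys on surgery theory, vol.~2, Ann. of Math. Stud. 149, 2001.
\bibitem{N} V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR-Izv. 14 (1980).
\bibitem{Pe} B.~Perron, \emph{Pseudo-isotopies et isotopies en dimension quatre dans la cat\'egorie topologique}, Topology 25 (1986).
\bibitem{PR} V.~Platonov, A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
\bibitem{Qu} F.~Quinn, \emph{Isotopy of $4$-manifolds}, J. Differential Geom. 24 (1986).
\bibitem{RS} P.~Ren, E.~Shustin, \emph{Anti-Zariski pairs}, arXiv:2606.20268.
\bibitem{R} V.~Rokhlin, \emph{Two-dimensional submanifolds of four-dimensional manifolds}, Funct. Anal. Appl. 5 (1971).
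\bibitem{S1} I.~Shimada, \emph{On arithmetic Zariski pairs in degree $6$}, arXiv:math/0611596.
\bibitem{S2} I.~Shimada, \emph{Non-homeomorphic conjugate complex varieties}, arXiv:math/0701115.
\bibitem{W} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).
\end{thebibliography}

\end{document}
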